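# Exact Laws for the Level Shifts in Diffused Quantum Wells

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive an exact formula for the rate at which a bound level of a quantum well moves with the diffusion length $L_D$. It holds in the envelope function model with a composition dependent mass and two-band nonparabolicity, for all $L_D>0$ and every log-concave as-grown profile. It shows that diffusion never unbinds a level and that the ground transitions always shift to the blue. In an initially rectangular well, every level in the lower half of the well shifts to the blue, with an explicit correction for the mass variation. The blue shift is not universal: every level created by the diffusion has a red-shifting stage and a "blind" length at which its shift rate vanishes. For constant mass and $L_D$ large compared with the well width, blind levels have binding energies between 0.178 and 0.304 of the depth, whatever their index. We also prove that in wide wells the transitions $(C1-HH1)$ and $(C3-HH3)$ exchange their order of sensitivity.

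## I. INTRODUCTION

Annealing mixes Al and Ga across the interfaces of an AlGaAs/GaAs quantum well and displaces its optical transitions. The displacement is used to measure diffusion coefficients [1–3], so one needs to know which transitions respond to $L_D$, and in which direction.

This question has been treated mostly numerically. Li, Weiss and Chan [4] included a position dependent mass and nonparabolicity, and found subband-edge energies that first rise and then fall. Vlaev and Contreras-Solorio [5] made $sp^3s^*$ tight-binding calculations for a 100 Å well. All the transitions they followed shifted to the blue. The transition $(C3-HH3)$ responded more than $(C1-HH1)$ below $L_D=20$ Å and hardly at all above it. They attributed this to a compensation between the well and barrier parts of the wave function. First-order perturbation theory is available for small $L_D$ [6]. The closest rigorous result we know is that of Klartag and Putterman [7]: the eigenvalues of the weighted Laplacian of a log-concave density decrease under heat flow. Their operator is different from the Hamiltonian of a well.

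Here we give an exact form of the compensation and deduce laws valid for arbitrary well parameters. To our knowledge Theorems 1–4 and the Corollary are new. Theorem 5 applies standard perturbative and harmonic limits to the exact formula.

## II. MODEL AND METHOD

Let $W(z)\ge0$ be the local depth of the well below the barrier band edge, with the energy axis inverted for holes. We take $W$ linear in the Al concentration. Writing $L=L_D$ and $t=L^2/4$, Fick's law reads $\partial_tW=W''$.

The as-grown depth $W^{\rm g}$ has maximum $V$, has compact support and is log-concave, meaning that $\ln W^{\rm g}$ is concave. Rectangular, trapezoidal, triangular and truncated parabolic wells all qualify, symmetric or not. A rectangular well of width $2h$ gives

$$W(z)=\frac V2\left[\operatorname{erf}\frac{h-z}{L}+\operatorname{erf}\frac{h+z}{L}\right],\qquad W_0\equiv W(0). \tag{1}$$

We work at zero in-plane momentum and set $\hbar^2/2m_b=1$, where $m_b$ is the band-edge mass of the carrier in the barrier. A level $E=-\varepsilon$ with binding energy $\varepsilon>0$ obeys

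$$\psi'=M\chi,\qquad \chi'=(\varepsilon-W)\psi,\qquad M=1-\alpha\varepsilon-\mu W. \tag{2}$$

Here $\alpha,\mu\ge0$ and $(\alpha+\mu)V<1$. The case $\alpha=\mu=0$ is a constant mass. The case $\alpha=0$ is the BenDaniel–Duke model with a mass linear in composition. If $1/\alpha$ is the barrier gap and $\mu/\alpha$ is the ratio of the opposite band's offset to $V$, Eq. (2) is the two-band Kane model [8]. We normalize by $\int(\psi^2+\alpha\chi^2)\,dz=1$ and put

$$a=1-\alpha\varepsilon,\qquad b=a-\mu\varepsilon>0,\qquad \kappa=\sqrt{a\varepsilon}.$$

The $n$th min–max value $e_n(\varepsilon)$ of $-\partial_zM^{-1}\partial_z-W$ is nondecreasing in $\varepsilon$. Hence $e_n(\varepsilon)=-\varepsilon$ has one positive root $\varepsilon_n$ if $e_n(0)<0$, and none otherwise. By Sturm theory the level is simple and has $n-1$ nodes. The number $N(L)$ of levels equals the number of zeros of the $\varepsilon=0$ solution that tends to $(\psi,\chi)=(1,0)$ at $z=-\infty$.

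We set $\varepsilon_n=0$ for an absent level. Then $\varepsilon_n$ is continuous in $L\ge0$ and in $h$, and smooth where $\varepsilon_n>0$ and $L>0$. We call a level *blue*, *red* or *blind* when $dE/dL$ is positive, negative or zero.

The method rests on the logarithmic curvature of the well,

$$c(z)=-(\ln W)''.$$

**Lemma.** *For $L>0$ we have $0\le c<2/L^2$, and $c$ has at most isolated zeros. For the profile (1), $c$ is nondecreasing in $|z|$. If also $L^2>2h^2/3$, then*

$$\frac{2}{\rho L^2}\le c\le\frac2{L^2},\qquad \rho=\Big(1-\frac{2h^2}{3L^2}\Big)^{-1}. \tag{3}$$

*Proof.* Let $\bar y$ and $\sigma^2$ be the mean and variance of the probability density $f(y)\propto W^{\rm g}(y)e^{-(z-y)^2/L^2}$. Differentiating the Gaussian convolution gives

$$W'/W=2(\bar y-z)/L^2,\qquad c=2/L^2-4\sigma^2/L^4.$$

Convolution preserves log-concavity [9], so $c\ge0$. The function $c$ is analytic and not identically zero, so its zeros are isolated.

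For (1) and $z\ge0$ we have $0\le\bar y\le z$. Therefore $D(s)=f(\bar y+s)-f(\bar y-s)$ is nonnegative for $0<s<s_0\equiv h-\bar y$ and nonpositive for $s>s_0$. Since $\int_0^\infty sD\,ds=0$, the third central moment equals $\int_0^\infty s(s^2-s_0^2)D\,ds\le0$. This is a special case of the GHS inequality [10]. The derivative $d\sigma^2/dz$ is $2/L^2$ times that moment. So $\sigma^2$ is nonincreasing in $|z|$, and $\sigma^2\le\sigma^2(0)\le h^2/3$. ∎

## III. RESULTS AND DISCUSSION

We treat single levels first and optical transitions afterwards.

**Theorem 1 (shift law).** *For every log-concave as-grown well, every level and every $L>0$,*

$$\frac{dE}{dL}=\frac L2\int c(z)\,\big[\varepsilon\psi^2-a\chi^2\big]\,dz. \tag{4}$$

*In particular, the ground level is always blue, and every level satisfies $dE/dL<\varepsilon/L$.*

*Proof.* Put $\Theta=\psi^2-\mu\chi^2$ and $\Phi=\varepsilon\psi^2-a\chi^2$. Equation (2) gives

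$$\Theta'=2b\,\psi\chi,\qquad \Phi'=2b\,W\psi\chi. \tag{5}$$

Differentiating (2) with respect to $t$, denoted by a dot, gives

$$(\psi\dot\chi-\chi\dot\psi)'=\dot\varepsilon\,(\psi^2+\alpha\chi^2)-W''\Theta. \tag{6}$$

Integration yields $dE/dt=-\int W''\Theta$. By (5), $\Phi'=W\Theta'$, so two integrations by parts give

$$-\int W''\Theta=2b\int W'\psi\chi=\int(\ln W)'\,\Phi'=\int c\,\Phi. \tag{7}$$

There are no boundary terms, because $(\ln W)'$ grows linearly and $\Phi$ decays exponentially. Since $dt/dL=L/2$, Eq. (4) follows. The upper bound follows from $c<2/L^2$ and $\int\psi^2\le1$.

For the ground level, $\psi>0$ and $\varepsilon-W$ has the sign pattern $+,-,+$. Since $\chi(\pm\infty)=0$, the function $\chi$ changes sign exactly once, from positive to negative. By (5), $\Phi$ rises from zero and then falls back to zero. Hence $\Phi>0$ everywhere. ∎

For constant mass, the bracket in (4) is the binding energy density minus the kinetic energy density. This is the exact form of the compensation. For a Gaussian well, the limit $h\to0$ at fixed $Vh$, it reduces to

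$$L\,\frac{dE}{dL}=\varepsilon-T,\qquad T=\int\psi'^2dz.$$

Diffusion makes a well shallower, which could expel its top level. The next result shows that this never happens.

**Theorem 2 (no level is lost).** *For every log-concave as-grown well, $N(L)$ is nondecreasing on $L\ge0$ and tends to infinity.*

*Proof.* Let $(\psi,\chi)$ be the zero-energy solution of Sec. II and let $\chi_\infty(t)=\chi(+\infty)$. For $t>0$ the tails of $W$ are Gaussian, so $\chi_\infty$ is smooth in $t$. If $\chi_\infty\ne0$, then $\psi\sim\chi_\infty z$ as $z\to+\infty$. If $\chi_\infty=0$, then $\psi\to\psi_\infty\neq0$ and $\chi$ has Gaussian decay. We call the second case a threshold.

At a threshold $t_0$, integrate (6) with $\varepsilon\equiv0$. Equation (7) still applies, now with $\Phi=-\chi^2$. Therefore

$$\psi_\infty\,\dot\chi_\infty=-\int c\,\chi^2\,dz<0. \tag{8}$$

Thus thresholds are isolated in $t>0$, and at each one $\psi_\infty\chi_\infty$ passes from positive to negative.

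Now fix any $t_0>0$. Choose $Z$ beyond all zeros of $\psi$, so large that $\int_Z^\infty(z-Z)W\,dz<1$ for $t$ near $t_0$. The zeros of $\psi$ in $z<Z$ are simple, so their number is constant near $t_0$.

There is at most one zero in $z>Z$. Indeed, between two such zeros we would have

$$\int\psi'^2\le\int\frac{\psi'^2}{M}=\int W\psi^2\le\int(z-Z)W\,dz\int\psi'^2<\int\psi'^2.$$

For $\chi_\infty\ne0$, this extra zero is present exactly when $\psi(Z)\chi_\infty<0$. So $N$ is locally constant away from thresholds. By (8), it increases by one just after each threshold. The as-grown levels persist at small $L$ by continuity, which extends the monotonicity to $L=0$.

Finally, for large $L$ we have $W\ge{\rm const}/L$ on $|z|<L$. Comparison with an infinite well on that interval gives $N\ge{\rm const}\sqrt L$. ∎

The assumption on the profile cannot be dropped. Take constant mass and two $\delta$ wells of strength $g$ at $z=\pm d$. They bind an odd level when $gd>1$. After diffusion, the number of odd levels is at most the squared Hilbert–Schmidt norm of the Birman–Schwinger kernel,

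$$\int_0^\infty\!\!\int_0^\infty W(z)W(z')\min(z,z')^2\,dz\,dz'=g^2d^2\Big[1-\sqrt{2/\pi}\,\frac Ld+O\Big(\frac{L^2}{d^2}\Big)\Big].$$

For fixed small $L/d$ and $gd$ slightly above 1, this is less than 1, so the odd level has been lost.

The remaining results concern the profile (1).

**Theorem 3 (half-depth rule).** *For any $V$, $h$ and $L>0$, a level is blue if*

$$\varepsilon\ge\frac{W_0}{2}\Big(1+\frac{\mu\varepsilon}{a}\Big). \tag{9}$$

*For $\mu=0$ this covers every level in the lower half of the diffused well.*

*Proof.* Factor $\Phi=uv$, with $v=\sqrt\varepsilon\,\psi+\sqrt a\,\chi$ and $u=\sqrt\varepsilon\,\psi-\sqrt a\,\chi$. Equation (2) gives

$$v'-\kappa v=-\frac{W}{2\kappa}\big[(a+\mu\varepsilon)v+bu\big]. \tag{10}$$

Solving for $u$ and multiplying by $v$, we obtain

$$b\,\Phi=\frac{Gv^2-\kappa\,(v^2)'}{W},\qquad G=2a\varepsilon-(a+\mu\varepsilon)W.$$

Integrating (10) inward from $+\infty$ shows that $|v|\le{\rm const}\cdot W$ for $z\ge0$. Hence $cv^2/W\to0$ at infinity, and

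$$b\int_0^\infty c\,\Phi\,dz=\kappa\,\frac{c(0)}{W_0}\,v(0)^2+\int_0^\infty\Big[\frac{cG}{W}+\kappa\Big(\frac cW\Big)'\Big]v^2dz.$$

Condition (9) makes $G\ge0$ everywhere. By the Lemma, $(c/W)'>0$ for $z>0$. So the right side is positive. Since $c\Phi$ is even, Eq. (4) completes the proof. ∎

In a strongly diffused well the boundary between red and blue levels can be located from both sides. Define

$$\theta_+=\frac{\rho}{1+\rho}\,e^{-1/[\rho(1+\rho)]},\qquad \theta_-=e^{-\rho/2}-\frac\rho2\int_0^1e^{-r^2/2}dr .$$

**Theorem 4 (blind window).** *Let $\alpha=\mu=0$ and $L^2>2h^2/3$.*

*(a) Every level with $\varepsilon>\theta_+W_0$ is blue.*

*(b) Every excited level with $\varepsilon<\theta_-W_0$ is red.*

The constants depend only on $L/h$, and not on the mass, the depth or the level index. Rounded outward, they are:

| $L/h$ | 2 | 4 | $\infty$ |
|---|---|---|---|
| $\theta_-$ | 0.035 | 0.147 | 0.178 |
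| $\theta_+$ | 0.374 | 0.320 | 0.304 |

*Proof.* Write $\langle F\rangle=\int F\psi^2dz$, $Q=dE/dt=-\langle W''\rangle$ and $\varphi=\ln(W_0/W)$. By (3),

$$\varphi\ge \frac{z^2}{\rho L^2},\qquad z\varphi'\le\frac{2z^2}{L^2}\le2\rho\varphi .$$

(a) Suppose $Q\le0$. Then (3) and (4) give $T\ge\varepsilon/\rho$. Put $P=\langle W\rangle=\varepsilon+T$, so that $T\ge P/(1+\rho)$ and $\varepsilon\le\rho P/(1+\rho)$. The virial theorem and Jensen's inequality give

$$T=\tfrac12\langle z\varphi'W\rangle\le\rho\,\langle W\ln(W_0/W)\rangle\le\rho P\ln(W_0/P).$$

Hence $P\le W_0e^{-1/[\rho(1+\rho)]}$, and so $\varepsilon\le\theta_+W_0$.

(b) The density $p=\psi^2$ satisfies $p'''+4(W-\varepsilon)p'+2W'p=0$. Multiply by $I(z)=\int_0^zW$ and integrate by parts. This gives a hypervirial relation [11]:

$$Q=\langle X\rangle,\qquad X=4W(W-\varepsilon)+2W'I.$$

Thus $\langle X+\beta W''\rangle=(1-\beta)Q$ for any constant $\beta$. It suffices to find $\beta>1$ such that $X+\beta W''>0$ everywhere.

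By symmetry take $z\ge0$, and put $s=L\varphi'/2$. By (3), $1/\rho\le L\,ds/dz\le1$, and hence $s^2\le\varphi\le\rho s^2$. It follows that

$$W\ge W_0e^{-\rho s^2},\qquad I\le\rho LW_0\int_0^se^{-r^2}dr,\qquad \frac{W''}{W}\ge\frac{4s^2-2}{L^2}.$$

Together with $W'/W=-2s/L$, these bounds give

$$\frac{X+\beta W''}{4W}\ge W_0\Lambda(s^2)+\frac{\beta}{L^2}\Big(s^2-\frac12\Big)-\varepsilon, \tag{11}$$

where $\Lambda(x)=e^{-\rho x}-\rho x\int_0^1e^{-xr^2}dr$. The derivative

$$\Lambda'(x)=-\rho e^{-\rho x}-\frac\rho2\Big(e^{-x}+\int_0^1e^{-xr^2}dr\Big)$$

is increasing, so $\Lambda$ lies above its tangent at $x=1/2$. Choose $\beta=W_0L^2|\Lambda'(1/2)|$. The right side of (11) is then at least

$$W_0\Lambda(1/2)-\varepsilon=\theta_-W_0-\varepsilon>0.$$

It remains to check that $\beta>1$. Since an excited level exists, the odd level $n=2$ exists. Bargmann's bound [12] then requires $\int_0^\infty zW\,dz\ge1$. With $\varphi\ge z^2/(\rho L^2)$ this gives $W_0L^2\ge2/\rho$. Also $|\Lambda'(1/2)|>\rho e^{-1/2}>\rho/2$. Hence $\beta>1$. ∎

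For a Gaussian well the same proofs apply with $\rho=1$. There $\varepsilon/W_0$ is proportional to $L\varepsilon$, which increases strictly by Theorem 1. Each excited level therefore crosses the window exactly once. It is red at every length before the crossing and blue at every length after it.

We now evaluate the rates at the two ends of the diffusion process.

**Theorem 5 (weak and strong diffusion).**

*(a) For each as-grown level, $dE_n/d(L^2)$ tends to a positive limit $S_n$ as $L\to0$. For $\alpha=0$,*

$$S_n=\frac{b\,\varepsilon_n(V-\varepsilon_n)}{1+b\,h\sqrt{\varepsilon_n}},\qquad b=1-\mu\varepsilon_n, \tag{12}$$

*where $\varepsilon_n$ is the as-grown binding energy.*

*(b) For each fixed $n$, as $L\to\infty$,*

$$L\frac{dE_n}{dL}=W_0-\frac32(2n-1)\,\omega+o(\omega),\qquad \omega=\frac{\sqrt{W_0}}{L}. \tag{13}$$

*Proof.* (a) As $L\to0$, $W'\to V[\delta(z+h)-\delta(z-h)]$, while $\psi$ and $\chi$ converge locally uniformly. In the rectangular well $\chi(h)=-\sqrt{\varepsilon/a}\,\psi(h)$. The second expression in (7) then gives

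$$S_n=bV\sqrt{\varepsilon/a}\;\psi(h)^2>0.$$

Let $\alpha=0$. Inside the well, $K=(V-\varepsilon)\psi^2+M\chi^2$ is constant and equals $bV\psi(h)^2$. Moreover $(\psi\chi)'=K-2(V-\varepsilon)\psi^2$. Integrating this over the well and adding the exponential tails gives

$$1=\frac{hK+\kappa\psi(h)^2}{V-\varepsilon}+\frac{\psi(h)^2}{\kappa}=\psi(h)^2\,\frac{V(1+b\kappa h)}{\kappa(V-\varepsilon)}.$$

Equation (12) follows.

(b) We have $W_0\sim2Vh/(\sqrt\pi L)$, $M=1+O(L^{-1})$ and $c=2L^{-2}[1+O(L^{-2})]$, uniformly in $z$. In the variable $y=\sqrt\omega\,z$, the potential $(W_0-W)/\omega$ is nonnegative, increases with $|y|$ and tends locally uniformly to $y^2$.

By the min–max principle, as in the usual harmonic approximation [13], $(W_0-\varepsilon_n)/\omega\to2n-1$, and the rescaled eigenfunction converges in mean square to the oscillator eigenfunction. The kinetic and potential energies are both lower semicontinuous and their sum converges, so each converges separately. Thus $\int\chi^2dz=(n-\tfrac12)\omega+o(\omega)$.

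Equation (4) gives $L\,dE_n/dL=\varepsilon_n-\int\chi^2dz+o(\omega)$, which is (13). ∎

**Corollary (blind lengths exist).**

*(a) In any log-concave well, each level with $n>N(0)$ appears at a unique length $L_n\ge0$ and stays bound for all $L>L_n$. It is red on some interval and has at least one blind length.*

*(b) For the profile (1), let $n\ge2$ and $h_n=(n-1)\pi/[2\sqrt{V(1-\mu V)}]$. If $h$ is slightly larger than $h_n$, the as-grown level $n$ is first blue, later red and finally blue again. It has at least two blind lengths.*

*Proof.* (a) The first statement follows from Theorem 2. The binding energy vanishes at $L_n$, is positive beyond it, and tends to zero as $L\to\infty$, because $\max W\to0$. So it increases on some interval and has an interior maximum.

(b) The rectangular well has $n-1$ levels at $h=h_n$ and $n$ levels for $h$ slightly larger. Fix $L^*>0$. We claim that level $n$ is bound at $(h_n,L^*)$.

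If it were not, we could choose a length in $(0,L^*]$ that is not a threshold, with $N\le n-1$ there. This count would persist for $h$ slightly above $h_n$, contradicting Theorem 2.

By continuity, $\varepsilon_n(L^*)>\varepsilon_n(0)>0$ for $h$ slightly above $h_n$. Thus $\varepsilon_n$ first decreases by Theorem 5(a), later exceeds its initial value, and finally decreases to zero by Theorem 5(b). ∎

We now turn to the optical transitions. Without excitonic effects, a transition energy is the barrier gap minus the electron and hole binding energies. Its shift rate is the sum of two rates (4), each evaluated with the parameters of its own carrier. Three consequences follow.

1. The energies of $(C1-HH1)$ and $(C1-LH1)$ increase strictly with $L$ in every log-concave well. For a known as-grown profile, either one determines $L$ uniquely. For the profile (1), any transition is blue while both its levels satisfy (9).

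2. For $\alpha=0$, Eq. (12) decides which transition is initially the most sensitive. In a wide well, $V-\varepsilon_n\sim(n\pi/2h)^2/(1-\mu V)$, so $S_n/S_1\to n^2$ as $h\to\infty$. The initial response of $(C3-HH3)$ then approaches nine times that of $(C1-HH1)$. By (13), the order at large $L$ is always the opposite. The two sensitivities therefore cross in every sufficiently wide well, and more generally whenever $(C3-HH3)$ is initially the more sensitive.

3. Transitions can also shift to the red. For example, with constant masses and equal products $m_bV$ for the two carriers, the electron and hole spectra are proportional. The transition between their $n$th levels then has the red intervals and blind lengths of the Corollary.

These results agree qualitatively with the calculations of Ref. [5]. There $C1$ rises by 21 meV at $L_D=35$ Å and by 61 meV at 70 Å, and Theorem 1 forbids a ground level to stall. The level $C3$ rises by 7 meV and 8 meV at the same two lengths, as one would expect near a blind length. The change of order reported near 20 Å is the crossing described in item 2.

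The theorems concern the model (2). We have not proved them for the $sp^3s^*$ Hamiltonian, and they omit excitons and band-gap bowing. We also do not claim that $\theta_\pm$ or the factor $1/2$ in (9) are optimal, or that an excited level has only one blind length inside the window.

## IV. CONCLUSION

The response of a bound level to interdiffusion is given exactly by Eq. (4). For constant mass it is the difference between the binding and kinetic energy densities, weighted by the logarithmic curvature of the well.

In every log-concave well, no level is lost and the ground transitions shift monotonically to the blue. In an initially rectangular well, a level can be blind or red only if it violates the half-depth condition (9). For constant mass and strong diffusion, the blind levels lie in a window that depends only on $L_D/h$. Red shifts and blind lengths occur for every level that the diffusion creates, and also for sufficiently shallow excited levels of the as-grown rectangular well.
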